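# A short proof of Huang's theorem on the equations of Kalman varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kalman variety consists of the matrices that have an eigenvector in a given subspace. In characteristic zero, Huang proved Sam's conjectured long exact sequence for its coordinate ring and deduced its minimal equations. We give a short proof of both results. The sequence is a complex of alternating polynomials in eigenvalues, and its exactness comes from a homotopy that substitutes one diagonal entry for an eigenvalue.

## 1. Introduction

Let $K$ be a field of characteristic $0$. Let $L=K^d\subset V=K^n$ with $1\le d<n$, and put $m=n-d$ and $W=(V/L)^*$. The restriction to $L$ of an endomorphism of $V$ consists of a $d\times d$ block $\alpha$ and an $m\times d$ block $\gamma$. The other two blocks only adjoin free variables to the rings below, so we omit them. Let $X$ be the space of pairs $x=(\alpha,\gamma)$. Let $A=K[\alpha,\gamma]$, with its standard grading and homogeneous maximal ideal $\mathfrak m$.

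For $1\le s\le d$, the *Kalman variety* is
$$\mathcal K_s=\{(\alpha,\gamma):\ \alpha U\subseteq U\text{ and }\gamma U=0\text{ for some $s$-dimensional }U\subseteq L\}.$$
Write $\mathcal O_s$ for its coordinate ring and $\widetilde{\mathcal O}_s$ for the normalization. Let $I\subset A$ be generated by the $d\times d$ minors of the *reduced Kalman matrix*. The rows of this matrix are $\gamma_i\alpha^k$ for $1\le i\le m$ and $0\le k<d$, where $\gamma_i$ is the $i$th row of $\gamma$.

For a word $w\in\{1,\dots,m\}^d$ and $k\in\mathbb Z_{\ge0}^d$, let $[w,k]$ be the determinant with rows $\gamma_{w_1}\alpha^{k_1},\dots,\gamma_{w_d}\alpha^{k_d}$. Put
$$D(w)=\{l<d: w_l\ge w_{l+1}\},\qquad k(w)_i=\#\{l\in D(w):l\ge i\},\qquad f_w=[w,k(w)].$$
Up to sign, $f_w$ is a minor of the reduced Kalman matrix. Its degree is $d+\sum_{l\in D(w)}l$.

**Theorem.**

**(a)** There is an exact sequence of graded $A$-modules
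$$0\to\mathcal O_1\to\widetilde{\mathcal O}_1\to\widetilde{\mathcal O}_2(-1)\to\cdots\to\widetilde{\mathcal O}_s\big(-\tbinom s2\big)\to\cdots\to\widetilde{\mathcal O}_d\big(-\tbinom d2\big)\to0 .$$

**(b)** $I$ is the prime ideal of $\mathcal K_1$.

**(c)** The $m^d$ minors $f_w$ minimally generate $I$. As a representation of $GL(L)\times GL(W)$,
$$I/\mathfrak mI\cong\bigoplus_{s=1}^d\ \bigoplus_{\mu\subseteq(s-1)\times(d-s)}{\textstyle\bigwedge^d}L\otimes S_{\lambda^T/\mu^T}W,$$
where $\lambda=(d-s+1,\mu_1+1,\dots,\mu_{s-1}+1)$ and the summand lies in degree $|\lambda|+\binom s2$.

**(d)** $\mathcal O_1$ has projective dimension $dm-d+1$ and regularity $\binom{d+1}2-1$.

### Previous work

Ottaviani and Sturmfels [OS] showed that $I$ defines $\mathcal K_1$ as a set, conjectured (b), and proved it for $d=2$. Sam [S] conjectured (a) and (d). He proved them and found the minimal equations for $d\le3$, in every characteristic. Huang [H, Theorem 3.1, Corollaries 3.7 and 4.3] proved the theorem for all $d$ in characteristic $0$, describing the generating minors by their representations. Huang's is the only previous proof I know.

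That proof splits the terms of the minimal free resolution of each $\widetilde{\mathcal O}_s$ into three families. It constructs maps between consecutive resolutions on two-step flag varieties, using relative Bott theory and relative Serre duality, and then cancels terms. A separate argument with a trace identity and the presentations of skew Schur functors identifies the surviving terms with minors.

### What is new

The contribution here is the proof, which needs none of those steps.

- The maps in (a) are given by one explicit formula, (4) below.
- The cancellation is replaced by the homotopy $f\mapsto f(\alpha_{dd},t_1,t_2,\dots)$. We never list the terms of a resolution or construct a map between resolutions.
- The equations are found by restricting to diagonal $\alpha$. This also gives the explicit generators $f_w$.

Like [S] and [H], we use the Kempf–Lascoux–Weyman complex and Bott's theorem. They appear only in Lemma 1. That lemma takes the place of [S, Proposition 2.1] and [H, Lemmas 3.2 and 3.3], and we prove it in full. No result of [OS], [S] or [H] is assumed.

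Our complex is a coherent analogue of the alternating complex of Goryunov and Mond [GM]. The use of weights is inspired by the "window" arguments of geometric invariant theory [HL]. The bookkeeping with descents in Section 5 is that of MacMahon and Stanley [St].

### Conventions

All objects and maps below are defined over $\mathbb Q$ and commute with field extension, so we assume $K$ algebraically closed. The group $G=GL(L)$ acts on $X$ by $g(\alpha,\gamma)=(g\alpha g^{-1},\gamma g^{-1})$, and hence on $A$ by $(gf)(\alpha,\gamma)=f(g^{-1}\alpha g,\gamma g)$. Its rational representations are direct sums of the irreducibles $S_\eta L$, where $\eta_1\ge\dots\ge\eta_d$. We write $\operatorname{Tor}_i(N)$ for $\operatorname{Tor}_i^A(N,K)$.

## 2. The normalizations

For $1\le s\le d$, let
$$Z_s=\{(\alpha,\gamma,U)\in X\times \operatorname{Gr}(s,L):\ \alpha U\subseteq U,\ \gamma U=0\}.$$
This is a vector bundle over the Grassmannian, so it is smooth and irreducible. Call a point *simple* if $\alpha$ has distinct eigenvalues. Simple points are dense in $Z_s$. At a simple point, $U$ is a sum of eigenlines of $\alpha$, and a general $\gamma$ killing $U$ kills no other eigenline. So the proper map $Z_s\to\mathcal K_s$ is birational, and $\widetilde{\mathcal O}_s=H^0(Z_s,\mathcal O_{Z_s})$.

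Let $R$ and $Q$ be the tautological subbundle and quotient bundle on $\operatorname{Gr}(s,L)$. The linear equations of $Z_s$ form the bundle $\xi=R\otimes(Q^*\oplus W)$. We quote two standard theorems.

**Kempf–Lascoux–Weyman** [W, Theorem 5.1.2 and §5.4]. There is a minimal $G$-equivariant complex of graded free $A$-modules with
$$F_i=\bigoplus_{j\ge0}H^j\big(\operatorname{Gr}(s,L),{\textstyle\bigwedge^{i+j}}\xi\big)\otimes A(-i-j),\qquad H_{-i}(F)=H^i(Z_s,\mathcal O_{Z_s})\qquad(i\in\mathbb Z).$$

**Bott** [W, Corollary 4.1.9]. Let $\rho=(d-1,\dots,1,0)$, and suppose $H^j(S_\nu Q\otimes S_\kappa R)\ne0$. Then the sequence $(\nu,\kappa)+\rho$ has distinct entries, and exactly $j$ pairs of entries are in increasing order. The cohomology group is $S_\eta L$, where $\eta+\rho$ is the decreasing rearrangement of the sequence.

**Lemma 1.** We have $H^j(Z_s,\mathcal O_{Z_s})=0$ for $j>0$, and $\operatorname{reg}\widetilde{\mathcal O}_s\le s(d-s)$. If $S_\eta L$ occurs in $\operatorname{Tor}_i(\widetilde{\mathcal O}_s)$, then
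$$\eta_d\ge0\qquad\text{and}\qquad \eta_1+(s-1)\eta_d\le i\le sm. \tag{1}$$

*Proof.* Suppose $S_\eta L$ occurs in $H^j(\bigwedge^{i+j}\xi)$. It comes from a summand $S_\nu Q\otimes S_\kappa R$. Since $(\nu,\kappa)$ is a weight of $\bigwedge^{i+j}(R\otimes Q^*\oplus R\otimes W)$ and $R$ has rank $s$,
$$-s\le\nu_l\le0,\qquad\kappa_l\ge0,\qquad|\kappa|=i+j,\qquad|\eta|=|\nu|+|\kappa|\le sm .$$
Thus all entries of $(\nu,\kappa)+\rho$ are nonnegative, so $\eta_d\geq0$.

Both blocks of $(\nu,\kappa)+\rho$ are already decreasing. Sorting therefore moves the $l$th entry of the second block $j_l$ places to the left, where $\sum j_l=j$. That entry yields the part $\kappa_l-j_l$ of $\eta$. Hence $i=|\kappa|-j$ is the sum of $s$ of the parts of $\eta$. If $\eta_1>0$, then $\eta_1$ is one of these parts, because the entries of the first block are at most $d-1$. If $\eta_1=0$, then $\eta=0$ and $i=0$. In both cases (1) holds.

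In particular $F_i=0$ for $i<0$. So the higher cohomology of $\mathcal O_{Z_s}$ vanishes, and $F$ is the minimal resolution of $\widetilde{\mathcal O}_s$. The regularity bound follows from $j\le\dim\operatorname{Gr}(s,L)$. ∎

**Lemma 2.** Substituting the eigenvalues of $\alpha|_U$ for $t_1,\dots,t_s$ maps the symmetric polynomials in $A[t_1,\dots,t_s]$ onto $\widetilde{\mathcal O}_s$.

*Proof.* For $i=0$, (1) forces $\eta=0$. So $\widetilde{\mathcal O}_s$ is generated as an $A$-module by $G$-invariants.

An invariant does not depend on $\gamma$, since scalar matrices rescale $\gamma$ and fix $(\alpha,U)$. By density of the simple points, it is determined by its values at $\alpha=\operatorname{diag}(t_1,\dots,t_d)$, $U=\langle e_1,\dots,e_s\rangle$. These values form a polynomial that is symmetric in $t_1,\dots,t_s$ and in $t_{s+1},\dots,t_d$.

The invariant is therefore a polynomial in the coefficients of $\chi_U$ and $\chi_{L/U}$, the characteristic polynomials of $\alpha$ on $U$ and $L/U$. Long division expresses the coefficients of $\chi_{L/U}=\chi_L/\chi_U$ as polynomials over $A$ in those of $\chi_U$. ∎

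The same argument shows that restriction to diagonal $\alpha$ identifies $\Lambda=A^G$ with the ring of symmetric polynomials in $t_1,\dots,t_d$.

## 3. The complex

Call a tuple $(x;t_1,\dots,t_s)\in X\times K^s$ *admissible* if each $t_l$ is an eigenvalue of $\alpha$ with an eigenvector in $\ker\gamma$. For $s\ge0$ define
$$B_s=\frac{\{f\in A[t_1,\dots,t_s]:\ f\text{ is alternating in }t_1,\dots,t_s\}}{\{\text{those }f\text{ that vanish at all admissible tuples}\}},$$
graded by $\deg t_l=1$. Then $B_0=A$. For $s>d$ we have $B_s=0$, since two of the $t_l$ must coincide.

Let $1\le s\le d$. An alternating $f$ is uniquely the product of $\Delta=\prod_{k<l}(t_l-t_k)$ and a symmetric polynomial. Let $\tilde f\in\widetilde{\mathcal O}_s$ be the image of $f/\Delta$ under the map of Lemma 2. For each $x\in X$,
$$\tilde f=0\text{ at all points of $Z_s$ over }x\ \Longrightarrow\ f=0\text{ at all admissible tuples over }x, \tag{2}$$
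and the converse holds if $x$ is simple.

To see (2), note that $f$ vanishes when two $t_l$ coincide, while an admissible tuple with distinct $t_l$ has eigenvectors spanning a subspace $U$ with $(x,U)\in Z_s$. Conversely, for $(x,U)\in Z_s$ the eigenvalues of $\alpha|_U$ form an admissible tuple, and $\Delta\ne0$ there if $x$ is simple.

Since simple points are dense in $Z_s$, Lemma 2 and (2) show that $f\mapsto\tilde f$ is a $G$-equivariant isomorphism
$$B_s\cong\widetilde{\mathcal O}_s\big(-\tbinom s2\big). \tag{3}$$

Deleting a $t_l$ from an admissible tuple leaves it admissible. So the formula
$$(\partial f)(x;t_0,\dots,t_s)=\sum_{l=0}^s(-1)^lf(x;t_0,\dots,\widehat{t_l},\dots,t_s) \tag{4}$$
defines a $G$-equivariant complex of graded $A$-modules
$$0\to B_0\to B_1\to\dots\to B_d\to0 .$$
Its cohomology $H^0(B)$ is the prime ideal $\mathfrak p$ of $\mathcal K_1$. To prove (a) we must show that $H^j(B)=0$ for $j>0$.

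## 4. Exactness

In this section, *weight* means weight for the subgroup $\operatorname{diag}(1,\dots,1,z)$ of $G$. The variables have the following weights.

- The $\alpha_{dj}$ with $j<d$ have weight $-1$.
- The $\alpha_{id}$ with $i<d$, and all $\gamma_{id}$, have weight $1$.
- All other variables have weight $0$.

Let $\bar X\subseteq X$ be the subspace where the $d-1$ variables of weight $-1$ vanish. Equivalently, $\alpha$ preserves $L'=\langle e_1,\dots,e_{d-1}\rangle$. Put $\bar A=K[\bar X]$, and write $\bar N=N\otimes_A\bar A$ for an $A$-module $N$.

**Lemma 3.** We have $\operatorname{Tor}_i^A(B_s,\bar A)=0$ for $i>0$. An alternating polynomial is zero in $\bar B_s$ if and only if it vanishes at all admissible tuples with $x\in\bar X$.

*Proof.* This is trivial unless $1\le s\le d$. Let $\bar Z\subseteq Z_s$ be the subscheme cut out by the $d-1$ equations of $\bar X$.

Fix $U$, and use a basis of $L$ in which both $U$ and $L'$ are coordinate subspaces. If $U\not\subseteq L'$, then preserving $L'$ imposes $d-1$ independent linear conditions on the fibre of $Z_s$ over $U$. If $U\subseteq L'$, it imposes $d-1-s$ conditions, and such $U$ have codimension $s$ in the Grassmannian. So $\bar Z$ has codimension $d-1$ and is a complete intersection in $Z_s$.

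In the same basis, the fibre of $\bar Z$ over $U$ is a linear space containing $(\alpha,0)$ for every diagonal $\alpha$. Hence simple points are dense in $\bar Z$. At a simple point the projection $Z_s\to\operatorname{End}(L)$ has surjective differential, because we can conjugate and can vary the eigenvalues while fixing the eigenlines. So $\bar Z$, the preimage of a linear subspace, is smooth there. Being a generically smooth complete intersection, $\bar Z$ is reduced.

The Koszul complex of the $d-1$ equations resolves $\mathcal O_{\bar Z}$ by sums of copies of $\mathcal O_{Z_s}$. By Lemma 1, it stays exact on taking global sections. This proves the vanishing of Tor and shows that $\widetilde{\mathcal O}_s\otimes_A\bar A=H^0(\bar Z,\mathcal O_{\bar Z})$. Thus $f$ is zero in $\bar B_s$ exactly when $\tilde f$ vanishes at all points of $\bar Z$, or equivalently at all its simple points. Now apply (2) and its converse. ∎

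The next lemma is the key step.

**Lemma 4.** The cohomology of the complex $\bar B$ has only positive weights.

*Proof.* The variables of $\bar A$ have weight $0$ or $1$, and the $t_l$ have weight $0$. So $\bar B$ has no negative weights, and an element of weight $0$ is represented by an alternating $f$ involving only variables of weight $0$. For such $f$ put
$$(hf)(x;t_1,\dots,t_{s-1})=f(x;\alpha_{dd},t_1,\dots,t_{s-1}),$$
with $h=0$ on $\bar B_0$. Formula (4) gives $h\partial+\partial h=\mathrm{id}$. It remains to check that $h$ is well defined.

Let $(x;t_1,\dots,t_{s-1})$ be admissible, with $x\in\bar X$. Let $x_0$ be obtained from $x$ by setting the entries of weight $1$ to zero. We claim that $(x_0;\alpha_{dd},t_1,\dots,t_{s-1})$ is admissible. For the eigenvalue $\alpha_{dd}$, use the eigenvector $e_d$. An eigenvector of $\alpha$ with any other eigenvalue lies in $L'$, where $x$ and $x_0$ agree. This proves the claim.

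If $f$ is zero in $\bar B_s$, it follows that
$$(hf)(x;t_1,\dots,t_{s-1})=f(x_0;\alpha_{dd},t_1,\dots,t_{s-1})=0 .$$
By Lemma 3, $hf$ is zero in $\bar B_{s-1}$. ∎

**Proposition 5.** $H^j(B)=0$ for $j>0$, and $G$ acts on $\mathfrak p/\mathfrak m\mathfrak p$ by the determinant.

*Proof.* Let $j\ge0$ be the largest index with $H=H^j(B)\neq0$. It exists because $\mathfrak p\neq0$. Put $C_s=\ker(B_s\to B_{s+1})$. Then $C_{d+1}=0$, and there are exact sequences
$$0\to C_s\to B_s\to C_{s+1}\to0\qquad(j\le s\le d). \tag{5}$$
By Lemma 3 and descending induction, $\operatorname{Tor}^A_{>0}(C_s,\bar A)=0$ for $s\ge j$. So the sequences (5) stay exact after tensoring with $\bar A$. Hence $\bar C_j=\ker(\bar B_j\to\bar B_{j+1})$, and therefore $\bar H=H^j(\bar B)$.

By Nakayama's lemma, $H/\mathfrak mH\ne0$. Let $S_\eta L$ be any of its irreducible summands. It is a quotient of $\bar H$, and its highest weight vector has weight $\eta_d$. So $\eta_d\ge1$ by Lemma 4.

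Since $C_j$ surjects onto $H$, the representation $S_\eta L$ occurs in $\operatorname{Tor}_0(C_j)$. The exact sequences
$$\operatorname{Tor}_{i+1}(C_{s+1})\to\operatorname{Tor}_i(C_s)\to\operatorname{Tor}_i(B_s)$$
then show that it occurs in $\operatorname{Tor}_{s-j}(B_s)$ for some $s$ with $j\le s\le d$. Here $s\ne0$, because $\operatorname{Tor}_0(B_0)$ is the trivial representation. Now (1) gives
$$s-j\ \ge\ \eta_1+(s-1)\eta_d\ \ge\ s .$$
Thus $j=0$ and $\eta=(1,\dots,1)$. ∎

Together with (3), this proves **(a)**.

## 5. The equations

Let $M=\{f\in A: gf=\det(g)f\text{ for all }g\in G\}$. It contains every $[w,k]$.

**Proof of (b).** By density, an element of $M$ is determined by its restriction to $\alpha=\operatorname{diag}(t_1,\dots,t_d)$. The diagonal matrices in $G$ force this restriction to be linear in each column of $\gamma$. So it is a combination of monomials
$$\prod_{j=1}^d\gamma_{w_j,j}\,t_j^{k_j}. \tag{6}$$
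The permutation matrices force its coefficients to alternate under permutations of the pairs $(w_j,k_j)$. The alternating sum of (6) over these permutations is $\det(\gamma_{w_i,j}t_j^{k_i})_{i,j}$, which is the restriction of $[w,k]$.

Hence $M$ has a basis with one element $[w,k]$ for each set of $d$ distinct pairs $(w_i,k_i)$. We list each such set so that
$$k_1\ge\dots\ge k_d\ge0,\qquad w_i<w_{i+1}\ \text{ whenever }k_i=k_{i+1}. \tag{7}$$

Proposition 5 and complete reducibility give $\mathfrak p\subseteq AM$. The Cayley–Hamilton theorem puts every $[w,k]$ in $I$, so $AM\subseteq I$. Finally $I\subseteq\mathfrak p$, because an eigenvector of $\alpha$ in $\ker\gamma$ is killed by every $\gamma_i\alpha^k$. Thus $\mathfrak p=AM=I$. ∎

**Proof of (c).** Projecting coefficients from $A$ onto $\Lambda=A^G$ shows that $M\cap\mathfrak mM=\Lambda_+M$, where $\Lambda_+=\Lambda\cap\mathfrak m$. So $I/\mathfrak mI=M/\Lambda_+M$. To see that the $f_w$ are minimal generators, it suffices to show that they form a $\Lambda$-basis of $M$.

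Condition (7) says exactly that $k=k(w)+\pi$ for a partition $\pi$ with at most $d$ parts. Restrict to diagonal $\alpha$, and order the monomials (6) lexicographically by $(k_1,\dots,k_d,-w_1,\dots,-w_d)$. Under (7), the leading monomial of $[w,k]$ is (6).

The monomial symmetric polynomials $\sigma_\pi$ form a basis of $\Lambda$, and $\sigma_\pi$ has leading monomial $t^\pi$. So $\sigma_\pi f_w$ has the same leading monomial as $[w,k(w)+\pi]$. By triangularity in each degree, the products $\sigma_\pi f_w$ form a $K$-basis of $M$, as required.

It remains to compute the graded $GL(W)$-character of $I/\mathfrak mI$. Each $f_w$ is a weight vector for the diagonal torus of $GL(W)$, with weight the content of $w$. The pairs $(s,\mu)$ in (c) correspond bijectively to the subsets
$$D=\{\mu_i+s-i:1\le i<s\}\subseteq\{1,\dots,d-1\}.$$
The skew shape $\lambda/\mu$ is a ribbon: consecutive rows share exactly one column. It has $d$ boxes, of which $\mu_i+s-i$ lie below row $i$.

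Write a word $w$ along this ribbon from bottom left to top right. Then $D(w)=D$ exactly when the rows increase strictly and the columns increase weakly downwards. After transposing, these fillings are the semistandard tableaux of shape $\lambda^T/\mu^T$. So the $f_w$ with $D(w)=D$ contribute the character of $S_{\lambda^T/\mu^T}W$. Their degree is
$$d+\sum_{l\in D}l=d+|\mu|+\tbinom s2=|\lambda|+\tbinom s2 .\qquad∎$$

**Proof of (d).** We use the sequences (5), in which $C_1=\mathcal O_1$. The module $C_d=B_d$ is a shift of $A/(\gamma_{ij})$, so it has projective dimension $dm$. By (1), $\operatorname{pd}B_s\le sm\le dm-d+s$. Descending induction on $s$ now gives $\operatorname{pd}C_s=dm-d+s$, and so $\operatorname{pd}\mathcal O_1=dm-d+1$.

The same sequences, with Lemma 1 and (3), give
$$\operatorname{reg}\mathcal O_1\le\max_{1\le s\le d}\big(\operatorname{reg}B_s+s-1\big)\le\max_{1\le s\le d}\Big(s(d-s)+\tbinom s2+s-1\Big)=\tbinom{d+1}2-1 .$$
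Equality holds because $f_{(1,\dots,1)}$ is a minimal generator of $I$ of degree $\binom{d+1}2$. ∎
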